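\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\access}{\mathit{access}}
\newcommand{\select}{\mathit{select}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\search}{\mathit{search}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ta}{t_{\mathrm{acc}}}

\title{The Optimal Trade-off between Redundancy and Time\\ for Representing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, which times for $\access$, $\select$ and
$\rank$ can be achieved together on a sequence of length $n$ over alphabet
$[1,\sigma]$ stored in $n\lg\sigma+O(\rho n)$ bits. The result covers every
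$\sigma\le n$, every word size $w\ge\lg n$ and every redundancy
$1\le\rho\le\lg\sigma$. Its core is a cell-probe lower bound: if $\access$ takes
time $t$ and either $\select$ or $\rank$ takes time $t'$, then
$\rho\max(t,t')+\min(t,t')\lg w=\Omega(\lg\sigma)$. The best previous bound,
Golynski's $\rho\,t\,t'=\Omega((\lg\sigma)^2/w)$, involves the product of the
times, weakens as $w$ grows, and does not apply to $\rank$. Our bound also holds
for permutations. In addition, we prove that constant-time $\select$ is
impossible in high-order compressed space once $\sigma\ge w^{1+\Omega(1)}$.
These results answer in the negative the three questions on constant-time
queries left open by Belazzougui and Navarro.
\end{abstract}

\section{Introduction}

Compressed text indexes, labeled trees, graphs and binary relations are commonly
implemented on top of a string $S[1,n]$ over an alphabet $[1,\sigma]$ that
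offers three operations:
\begin{itemize}
\item $\access(x)$ returns the symbol $S[x]$;
\item $\select_a(j)$ returns the position where $a$ occurs for the $j$th time;
\item $\rank_a(x)$ counts the occurrences of $a$ in $S[1,x]$.
\end{itemize}
A representation that takes $n\lg\sigma+\rho n$ bits has {\em redundancy} $\rho$
per symbol, and is {\em succinct} if $\rho=o(\lg\sigma)$. Compressed
representations replace $\lg\sigma$ by the $k$th order empirical entropy
$H_k(S)=\frac1n\sum_{A\in[1,\sigma]^k}|S_A|H_0(S_A)$, where $S_A$ lists the
symbols that follow the occurrences of $A$ in $S$, and $H_0$ is the entropy of
the symbol frequencies. This article is about how the redundancy limits the
query times on a machine with $w$-bit words.

Known solutions descend either from wavelet trees \cite{GGV03,FMMN07} or from
the reduction to permutations of Golynski, Munro and Rao
\cite{GMR06,GOR10,BCGNN14}. Belazzougui and Navarro \cite{BN15} improved both
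families. In the first, they solved all three operations in time
$O(1+\frac{\lg\sigma}{\lg w})$ within $nH_0(S)+o(n)$ bits. In the second, they
solved $\rank$ in time $O(\lg\frac{\lg\sigma}{\lg w})$ within succinct and even
compressed space, with one of $\access$ and $\select$ taking constant time and
the other any superconstant time. They also showed, by a reduction from
predecessor search \cite{PT06}, that $\rank$ needs time
$\Omega(\lg\frac{\lg\sigma}{\lg w})$ in any structure of $n\,w^{O(1)}$ bits.

That lower bound is insensitive to the redundancy. For arbitrary encodings over
large alphabets, the best bound we know of that involves $\rho$ is Golynski's
\cite{Gol09}: over a wide range of parameters, times $t$ and $t'$ for $\access$
and $\select$ must satisfy $\rho\,t\,t'=\Omega((\lg\sigma)^2/w)$. For a
permutation and its inverse, with $w=\lg n$, it gives $\Omega(n\lg n/(tt'))$
redundant bits. It has been adapted to the Burrows--Wheeler transform
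\cite{SW19}, and it is the bound used in recent work on suffix arrays
\cite{Tha26}. Other bounds are known when the string is only available through
an oracle and the structure is an index on top of it \cite{Yao90,GOR10}; see
Kuszmaul and Kuszmaul \cite{KK26} for recent progress in that setting.

This leaves several gaps. Golynski's bound allows constant-time $\access$ and
$\select$ in succinct space whenever $\lg\sigma=o(w)$. Even for
$\lg\sigma=\Theta(w)$, the cycle shortcuts of Munro et al.\ \cite{MRRR12} match
it only when one of the two times is constant. It says nothing on $\rank$.
Finally, on large alphabets no representation with constant-time $\select$ is
known within $nH_k(S)+o(n\lg\sigma)$ bits. Our contributions are as follows.

\begin{enumerate}
\item We prove that, if $\access$ takes time $t$ and $\select$ or $\rank$ takes
time $t'$, then for any $\rho\ge1/w$,
\[
\rho\cdot\max(t,t')+\min(t,t')\cdot\lg w=\Omega(\lg\sigma)
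\]
(Theorem~\ref{thm:lb}). So, unless both operations are as slow as on a wavelet
tree, $\rho=\Omega(\lg\sigma/\max(t,t'))$. This exceeds Golynski's bound by a
factor of $\min(t,t')\cdot w/\lg\sigma$. In particular, $\access$ and $\select$
cannot both take constant time in succinct space if $\lg\sigma=\omega(\lg w)$,
which settles the first open problem of \cite{BN15}. The theorem holds for every
family of strings, including permutations.
\item We match this bound for every $1\le\rho\le\lg\sigma$. Each row of
Table~\ref{tab:main} is achievable, and every representation is at least as slow
as one of the rows, up to a constant factor, in all three operations
(Theorem~\ref{thm:main}).
\item We prove that, within $nH_k(S)+\rho n$ bits for $k\ge1$ and $\rho\ge1$,
each of $\select$ and $\rank$ needs time $\Omega(\lg\sigma/(\rho+\lg w))$,
however slow $\access$ is (Theorem~\ref{thm:Hk}). This settles the second open
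problem of \cite{BN15}.
\item For $k\ge2$, we rule out constant-time $\select$ within
$nH_k(S)+o(n\lg\sigma)$ bits as soon as $\sigma\ge w^{1+\Omega(1)}$
(Theorem~\ref{thm:Hksmall}). For $w=\Theta(\lg n)$ this covers the whole band of
alphabet sizes in the third open problem of \cite{BN15}.
\end{enumerate}

\begin{table}[t]
\caption{The optimal combinations of query times within $n\lg\sigma+O(\rho n)$
bits, up to constant factors. Here $\alpha=\lceil(\lg\sigma)/\rho\rceil$ and
$\beta=\lceil\lg\sigma/\lg w\rceil$.}
\label{tab:main}
\begin{center}
\begin{tabular}{l|ccc|l}
 & $\access$ & $\select$ & $\rank$ & upper bound\\ \hline
fast $\select$ & $\alpha$ & $1$ & $1+\lg\beta$ & Theorem~\ref{thm:ub}\\
fast $\access$ & $1$ & $\alpha$ & $\alpha+\lg\beta$ & Theorem~\ref{thm:ub}\\
wavelet tree & $\beta$ & $\beta$ & $\beta$ & \cite{BN15}
\end{tabular}
\end{center}
\end{table}

We assume $2\le\sigma\le n$ and $w\ge\max(2,\lg n)$. Lower bounds are in the
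cell-probe model: space is allocated in whole $w$-bit cells, queries are
deterministic and adaptive, and time is the worst-case number of probes, taken
to be at least 1. Upper bounds hold in the RAM model of \cite{BN15}, which has
multiplication and does not charge for $O(1)$ global words. We write $n_a$ for
the number of occurrences of $a$, and let $\rank_a(0)=\select_a(0)=0$ at no cost.
We require $\select_a(j)$ to return $n+1$ when $j>n_a$. This is no restriction
for $\rho\ge1$, since a bitmap of $O(n)$ bits gives any $n_a$ in constant time.

Section~\ref{sec:lb} proves the lower bound and Section~\ref{sec:ub} matches it.
Section~\ref{sec:Hk} treats high-order compression, and Section~\ref{sec:concl}
lists what remains open.

\section{Lower Bound for the Redundancy}\label{sec:lb}

We start from Golynski's observation \cite{Gol09} that a fact $S[x]=a$ can be
read in two ways, so that losing one cell rarely loses it, and that the facts
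whose two readings share the lost cell are cheap to describe. Golynski deletes
many cells at once and recovers the whole string. We instead keep a random set
of cells, consider only the facts that can be read inside it, and remove its
cells one at a time. Low redundancy makes a typical cell of the set almost
independent of the others, while the second readings show that it says little
about those facts given the others. Together, these force the facts to have low
entropy, although they make up most of the string.

Fix a family $\F\subseteq[1,\sigma]^n$ and a representation that stores each
$S\in\F$ in a memory $M=M(S)$ of $s$ cells. Its total redundancy is
$R=sw-\lg|\F|$. We write $M_c$ for the contents of cell $c$, and $M_K$ for those
of a set $K$ of cells. Given $S$, we say that $K$ {\em implies} a statement if
the statement holds for all $S'\in\F$ with $M(S')_K=M(S)_K$. What $K$ implies is
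true of $S$, depends only on $(K,M_K)$, and is also implied by any superset
of $K$.

\subsection{A General Bound}\label{sec:general}

Suppose that, for integers $1\le t\le T$ and $\Delta\ge2$, the representation
has the following three properties.
\begin{description}
\item[Certificates.] For each $S\in\F$ and position $x$ there is a set
$A_x=A_x(S)$ of at most $t$ cells such that, if $M(S')$ agrees with $M(S)$ on
$A_x(S)$, then $S'[x]=S[x]$ and $A_x(S')=A_x(S)$. We let
$P_c=\{(x,S[x]) : c\in A_x\}$.
\item[Light cells.] For each $S\in\F$, at most $n/w$ cells are declared
{\em heavy}. The others are {\em light}, and satisfy $|P_c|\le\Delta$.
\item[Witnesses.] There is a function $\Lambda(c,K,M_K)$, whose values are sets
of at most $\Delta$ pairs, with the following property. For each $S\in\F$, light
cell $c$ and pair $(x,a)\in P_c$, there is a set $B_{x,c}$ of at most $T$ cells,
$c\notin B_{x,c}$, such that $(x,a)\in\Lambda(c,K,M_K)$ whenever
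$B_{x,c}\subseteq K$ and $c\notin K$.
\end{description}

\begin{theorem}\label{thm:general}
Any representation with these properties satisfies
$\lg|\F|\le16\,TR+40\,nt\lg\Delta$.
\end{theorem}

The rest of this subsection proves the theorem. We denote Shannon entropy by
$\HH$ and mutual information by $\II$, and use two lemmas proved in
Appendix~\ref{app}. The first follows from the area theorem of coding theory
\cite{AKB04}. The second is a variant of Shearer's inequality \cite{CGFS86} in
which the sampled coordinates may depend on the data.

\begin{lemma}\label{lem:area}
Let $M$ be a random memory of $s$ cells with $\HH(M)=sw-R$. Let $W$ contain each
cell with probability $1-p$, independently of the other cells and of $M$, and
let $\gamma_c=w-\HH(M_c\mid W,M_{W\setminus\{c\}})$. Then
$\sum_c\gamma_c\le R/p$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $X=(X_1,\dots,X_m)$ and $Z$ be finite random variables, with $m$ determined
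by $Z$. Let $J\subseteq[1,m]$ be a random set such that
$\Pr[i\notin J\mid X,Z]\le\epsilon$ for all $i\le m$. Then
$\HH(X\mid Z,J,X_J)\le\epsilon\,\HH(X\mid Z)$.
\end{lemma}

If $R\ge\lg|\F|$ there is nothing to prove, so we assume
$sw\le2\lg|\F|\le2n\lg\sigma$, which gives $s\le2n$. Choose $S$ uniformly from
$\F$. The certificates make $M(\cdot)$ injective, thus $\HH(M)=sw-R$.

Let $p=1/(4T)$, and let $W_1$ and $W_2$ be two samples of cells as in
Lemma~\ref{lem:area}, independent of each other and of $S$. (The use of two
samples recalls the threshold argument of Bollob\'as and Thomason \cite{BT87}.)
{\em All the entropies below are conditioned on $(W_1,W_2)$.} When a cell $c$ is
understood, we write
\[
K_1=W_1\setminus\{c\},\qquad K_2=W_2\setminus\{c\},\qquad K_0=K_1\cap K_2,\qquad
Z_i=M_{K_i}.
\]
Thus $\gamma_c=w-\HH(M_c\mid Z_1)=w-\HH(M_c\mid Z_2)$, and
$\sum_c\gamma_c\le4TR$.

\paragraph*{Reducing to one cell}
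Let $D=\{(x,S[x]) : A_x\subseteq W_1\}$. By the certificate property, $D$ is
determined by $M_{W_1}$. For every fixed $S$, each position is missing from $D$
with probability at most $tp\le1/4$. Lemma~\ref{lem:sample} with $X=S$ then
gives $\HH(S\mid D)\le\frac14\lg|\F|$, since conditioning on the samples can only
lower the left-hand side. Hence $\HH(D)\ge\frac34\lg|\F|$.

Now fix the samples. By the chain rule, as in Han's inequality \cite{Han78},
\[
|W_1|w-\HH(D)\ \ge\ \HH(M_{W_1}\mid D)\ \ge\ \sum_{c\in W_1}\HH(M_c\mid Z_1,D)
\ \ge\ \sum_{c\in W_1}\bigl(\HH(M_c\mid Z_1)-\HH(D\mid Z_1)\bigr).
\]
Let $Q_c=\{(x,S[x]) : c\in A_x\subseteq K_1\cup\{c\}\}$. For $c\in W_1$, the set
$D$ is the union of $Q_c$ and a set determined by $Z_1$, so
$\HH(D\mid Z_1)\le\HH(Q_c\mid Z_1)$. We solve for $\HH(D)$, extend the resulting
sum of nonnegative terms to all the cells, and average over the samples. This
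yields
\begin{equation}\label{eq:one}
\tfrac34\lg|\F|\ \le\ \HH(D)\ \le\ \sum_c\bigl(\gamma_c+\HH(Q_c\mid Z_1)\bigr).
\end{equation}

\paragraph*{Sampling the pairs of a cell}
Fix $c$. If $c$ is light, let $X$ be the sorted list of $Q_c$ and let
$F\le\Delta$ be its length. If $c$ is heavy, let $X$ be empty and $F=*$. Since
$Q_c$ is determined by $Z_1$ and the $w$ bits of $M_c$,
\begin{equation}\label{eq:heavy}
\HH(Q_c\mid Z_1)\ \le\ \lg(\Delta+2)+\HH(X\mid Z_1,F)+w\Pr[c\text{ is heavy}].
\end{equation}
Let $J$ be the set of indices $i$ whose pair $X_i=(x,a)$ satisfies
$A_x\cup B_{x,c}\subseteq K_2\cup\{c\}$, and let $V=\{(i,X_i) : i\in J\}$. For
every fixed $S$ and $W_1$, an index is missing from $J$ with probability at most
$(t+T)p\le1/2$. Lemma~\ref{lem:sample} with $Z=(W_1,Z_1,F)$ gives
$\HH(X\mid Z_1,F,V)\le\frac12\HH(X\mid Z_1,F)$. Here the additional conditioning
on $W_2$ can only lower the left-hand side, and leaves the right-hand side
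unchanged because $W_2$ is independent of $(S,W_1)$. As $Z_1$ determines $Z_0$,
\begin{equation}\label{eq:half}
\HH(X\mid Z_1,F)\ \le\ 2\,\HH(V\mid Z_1,F)\ \le\ 2\,\HH(V\mid Z_0).
\end{equation}

\paragraph*{Reading the sampled pairs in two ways}
Since $Z_2$ also determines $Z_0$,
\begin{align}
\HH(V\mid Z_0)&=\II(V;Z_2\mid Z_0)+\HH(V\mid Z_2)\notag\\
&\le\II(M_c;Z_2\mid Z_0)+\HH(V\mid M_c,Z_0)+\HH(V\mid Z_2).\label{eq:two}
\end{align}
The first term is $\HH(M_c\mid Z_0)-\HH(M_c\mid Z_2)\le\gamma_c$. For the second,
$(M_c,Z_0)$ determines the set $\{(x,S[x]) : c\in A_x\subseteq K_0\cup\{c\}\}$.
This set contains every pair that appears in $V$, and if it has more than
$\Delta$ elements then $c$ is heavy and $V$ is empty. For the third, every pair
that appears in $V$ lies in $\Lambda(c,K_2,Z_2)$. In both cases, $V$ is specified
by its size, which is at most $\min(\Delta,|P_c|)$, and by one out of $\Delta^2$
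options per element. So each of the last two terms is at most
$\lg(\Delta+1)+2\,\EE|P_c|\lg\Delta$.

Combining (\ref{eq:heavy}), (\ref{eq:half}) and (\ref{eq:two}), and using
$\lg(\Delta+2)\le2\lg\Delta$, we obtain
\[
\HH(Q_c\mid Z_1)\ \le\ 2\gamma_c+w\Pr[c\text{ is heavy}]+(10+8\,\EE|P_c|)\lg\Delta .
\]
There are at most $2n$ cells, at most $n/w$ of them are heavy, and
$\sum_c|P_c|\le nt$. Therefore (\ref{eq:one}) becomes
$\frac34\lg|\F|\le12\,TR+n+(20n+8nt)\lg\Delta\le12\,TR+29\,nt\lg\Delta$, and
Theorem~\ref{thm:general} follows.

\subsection{Searching without One Cell}\label{sec:search}

To build witnesses, we need to know what $\select$ and $\rank$ reveal when one
cell is unavailable. Assume that one of the two is supported in time $t'$. We
treat both through a procedure $\search(a,j)$ that computes $\select_a(j)$. If
$\select$ is the supported operation, it is just that query. Otherwise it is a
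binary search that keeps the answer in an interval $(l,r]$, initially
$(0,n+1]$, and halves it by comparing $\rank_a(\lfloor(l+r)/2\rfloor)$ with $j$.
A search makes at most $t'\lceil\lg(n+1)\rceil\le2wt'$ probes, but a few of them
are enough for our purposes.

\begin{lemma}\label{lem:search}
For every $S\in\F$, cell $c$ and pair $(a,j)$, there is a set $B(a,j)$ of at
most $3t'$ cells, not containing $c$, such that if $\search(a,j)$ probes $c$ then
$B(a,j)$ implies that it does, and otherwise $B(a,j)$ implies its result.
\end{lemma}

\noindent{\em Proof.}
With $\select$, take the cells read before the first probe to $c$, or all the
cells read if there is no such probe. With $\rank$, the possible intervals form
a fixed binary tree. The at most two queries that produced the endpoints of an
interval imply that the answer lies in it, and hence that the search visits it.
If $c$ is never probed, take the cells of those queries for the last interval.
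Otherwise take them for the first interval whose midpoint query probes $c$, and
add the cells that this query reads before $c$. \hfill$\Box$

\medskip
Fix $S$ and $c$, and suppose that at most $d$ of the procedures $\search(a,j)$
with $1\le j\le n_a+1$ probe $c$. We call position $x$ {\em blocked} if
$\search(S[x],\rank_{S[x]}(x))$ probes $c$, so at most $d$ positions are
blocked. The {\em anchor} of a blocked position $x$ is the last unblocked
position $x'<x$ with $S[x']=S[x]$, or $x'=0$ if there is none. All the
occurrences of $S[x]$ in $(x',x]$ are blocked, so there are at most $d$ of them.

For a set $K$ of cells, let $L(K)$ be the set of pairs $(a,x')$, with
$0\le x'\le n$, such that for some $j\ge0$ the set $K$ implies both that
$\select_a(j)=x'$ and that $\search(a,j+1)$ probes $c$. This set depends only on
$(c,K,M_K)$. Since $x'\le n$ forces $j\le n_a$, we have $|L(K)|\le d$.

\begin{lemma}\label{lem:anchor}
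Each position $x$ has a set $C_x$ of at most $6t'$ cells, not containing $c$,
such that the following holds for all $K\supseteq C_x$. If $x$ is unblocked, then
$K$ implies the value of $S[x]$. If $x$ is blocked and has anchor $x'$, then
$(S[x],x')\in L(K)$.
\end{lemma}

\noindent{\em Proof.}
Let $a=S[x]$. In the first case take $C_x=B(a,\rank_a(x))$. In the second, let
$j=\rank_a(x')$ and take $C_x=B(a,j)\cup B(a,j+1)$, where $B(a,0)=\emptyset$. The
$j$th occurrence of $a$ is unblocked (if $j>0$) and the next one is blocked, so
Lemma~\ref{lem:search} gives the two required implications. \hfill$\Box$

\subsection{Access versus Select and Rank}\label{sec:avs}

Now assume that $\access$ is also supported, in time $\ta$. Let $t_{\min}$ and
$t_{\max}$ be the smaller and the larger of $\ta$ and $t'$. We verify the three
properties of Section~\ref{sec:general}.

\paragraph*{Certificates}
We use the faster of the two operations. With $a=S[x]$, the set $A_x$ consists
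of the cells probed by $\access(x)$, or by $\select_a(\rank_a(x))$, or by the two
queries $\rank_a(x-1)$ and $\rank_a(x)$. On any $M(S')$ that agrees with $M(S)$ on
$A_x$, those queries run identically. Their answers force $S'[x]=a$, and show
that the same queries define $A_x(S')$. So we can take $t=2t_{\min}$. The binary
search that ends at $x$ includes the two $\rank$ queries above. Thus, in all
cases, $c\in A_x$ means that $\access(x)$ probes $c$ or that $x$ is blocked.

\paragraph*{Light cells}
Consider the $n$ queries $\access(x)$ and the $n+\sigma\le2n$ procedures
$\search(a,j)$ with $1\le j\le n_a+1$. They make at most $5nw\,t_{\max}$ probes in
total. A cell is declared heavy if more than $d=5w^2t_{\max}$ of them probe it.
Then at most $n/w$ cells are heavy, and every light cell has $|P_c|\le d$.

\paragraph*{Witnesses}
Let $B_{x,c}$ consist of $C_x$ and of the cells that $\access(x)$ reads before
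its first probe to $c$ (all of them, if it never probes $c$). Its size is at most
$T=7t_{\max}$. Let $L'(K)$ be the set of positions $x$ for which $K$ implies that
$\access(x)$ probes $c$. If $L(K)$ or $L'(K)$ has more than $d$ elements, then $c$
is heavy and we let $\Lambda$ be empty. Otherwise $\Lambda(c,K,M_K)$ consists of
the pairs $(x,a)$ such that
\begin{enumerate}
\item $x\in L'(K)$ and $K$ implies $S[x]=a$; or
\item $x\in L'(K)$ and $(a,x')\in L(K)$ for some $x'$; or
\item for some $(a,x')\in L(K)$, $x$ is one of the first $d$ positions after $x'$
for which $K$ implies $S[x]=a$.
\end{enumerate}
These are at most $\Delta=3d^2$ pairs. Let $c$ be light, $(x,a)\in P_c$ and
$K\supseteq B_{x,c}$. If $\access(x)$ probes $c$, then $x\in L'(K)$, and by
Lemma~\ref{lem:anchor} the pair is of type~1 if $x$ is unblocked and of type~2 if
it is blocked. If $\access(x)$ does not probe $c$, then $K$ implies $S[x]=a$ and
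$x$ is blocked. Its anchor $x'$ satisfies $(a,x')\in L(K)$, and $a$ occurs at most
$d$ times in $(x',x]$, so the pair is of type~3.

\medskip
Theorem~\ref{thm:general} now gives the first claim below. For the second, either
$t_{\max}\ge w^2$, and then $\rho\,t_{\max}\ge w\ge h$, or else
$\lg(w\,t_{\max})\le3\lg w$.

\begin{theorem}\label{thm:lb}
Let $\F\subseteq[1,\sigma]^n$ be any family and $h=(\lg|\F|)/n$. Suppose that its
strings are stored in at most $n(h+\rho)$ bits, supporting $\access$ and one of
$\select$ and $\rank$. Let $t_{\min}\le t_{\max}$ be the times of these two
operations, in either order. Then
\[
\rho\,t_{\max}+t_{\min}\lg(w\,t_{\max})=\Omega(h).
\]
If $\rho\ge1/w$, then $\rho\,t_{\max}+t_{\min}\lg w=\Omega(h)$. The hidden
constants are absolute.
\end{theorem}

For all strings we have $h=\lg\sigma$. So, when $\lg\sigma=\omega(\lg w)$,
constant-time $\access$ and $\select$ cost $\Omega(n\lg\sigma)$ redundant bits.
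This threshold is exact, because for $\lg\sigma=O(\lg w)$ redundancy $o(n)$
suffices \cite{BN15}. For permutations we have $h=\Theta(\lg n)$,
$\pi(x)=\access(x)$ and $\pi^{-1}(a)=\select_a(1)$, which gives the following.

\begin{corollary}\label{cor:perm}
There is a constant $\epsilon>0$ such that any representation of the
permutations of $[1,n]$ that computes $\pi$ and $\pi^{-1}$ in times $t$ and $t'$,
with $\min(t,t')\lg(w\max(t,t'))\le\epsilon\lg n$, takes
$\lg n!+\Omega(n\lg n/\max(t,t'))$ bits.
\end{corollary}

Cycle shortcuts \cite{MRRR12} attain this redundancy, for
$\max(t,t')\le\lg n$, with the faster operation in constant time. Hence nothing
is gained by slowing that operation down until it takes time
$\Omega(\lg n/\lg w)$. For example, for $w=\Theta(\lg n)$ and $t=t'$ a small
constant times $\lg n/\lg\lg n$, the lower bound rises from
$\Omega(n(\lg\lg n)^2/\lg n)$ \cite{Gol09} to the tight $\Omega(n\lg\lg n)$.

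\section{Matching Upper Bounds}\label{sec:ub}

We now obtain the first two rows of Table~\ref{tab:main}. The structures follow
\cite{GMR06,GOR10,BN15}, which obtain such times, or nearly so, for larger
redundancies. What we add is a way to keep the $\rank$ time all the way down to
$O(n)$ redundant bits. Let $\ell=\lceil\lg\sigma\rceil$ and
$\beta=\lceil\lg\sigma/\lg w\rceil$, and fix an integer $1\le\alpha\le\ell$. All
bitmaps support constant-time $\rank$ and $\select$ with sublinear extra space
\cite{Cla96,Mun96}.

We cut $S$ into chunks of length $2^\ell$, the last one possibly shorter. The
{\em key} of position $x$ is the triple formed by its chunk number, its symbol
and its $\ell$-bit offset in the chunk. Keys are integers in a universe of size
$O(n2^\ell)$. Let $\pi(i)$ be the position with the $i$th smallest key. Since
$\pi$ maps each chunk to itself, an entry of $\pi$ or $\pi^{-1}$ needs $\ell$
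bits. A {\em run} is a maximal range of indices whose keys have the same chunk
and symbol. We use three known tools.
\begin{enumerate}
\item Bitmaps of $O(n)$ bits, which list in unary the frequency of each symbol in
each chunk, locate the runs. In constant time they reduce $\access$ to one
evaluation of $\pi^{-1}$, $\select$ to one evaluation of $\pi$, and $\rank$ to
counting the keys up to a given value \cite{GMR06}.
\item If one of $\pi$ and $\pi^{-1}$ can be evaluated in constant time, then
$O(n/\alpha)$ shortcuts along the cycles give the other in time $O(\alpha)$
\cite{Hel80,MRRR12}. Cycles stay within chunks, so this takes
$O(n+n\ell/\alpha)$ bits.
\item A set of $m$ keys from a universe of size $u\ge2m$ can be stored in
$O(m\lg(u/m))$ bits so that the rank of the predecessor of any value is found in
time $O(1+\lg\lceil\lg(u/m)/\lg w\rceil)$ \cite[Appendix~A]{BN15}.
\end{enumerate}
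We store every $b$th key in this last structure, for some $b\le\ell$, which takes
$O(n\ell/b)$ bits. In time $O(1+\lg\beta)$ this reduces $\rank$ to a {\em final
search}: given $m\le b$ consecutive indices of a run, whose positions have
offsets $z_1<\dots<z_m$, count the offsets that do not exceed a given $z$.

\paragraph*{Constant-time select}
We store $\pi$ in fields of $\ell+1$ bits, the top bit being zero, add shortcuts
for $\pi^{-1}$, and set $b=\ell$. If $w<\ell(\ell+1)$, the final search is a
binary search, whose time $O(1+\lg\ell)$ is then $O(1+\lg\beta)$. Otherwise the
$m$ fields fit in a word. We subtract them from $m$ copies of $2^\ell+z$, mask
the top bits of the fields, and add those bits with one multiplication. The space
is $n\ell+O(n+n\ell/\alpha)$ bits.

\paragraph*{Constant-time access}
We now store $\pi^{-1}$, add shortcuts for $\pi$, and set $b=\alpha$. The final
search can afford only $O(1)$ evaluations of $\pi$, so we use a blind search
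\cite{FG99}, as is done in \cite{GOR10}. Let $\lambda_i$ be the length of the
longest common prefix of the offsets of $\pi(i-1)$ and $\pi(i)$ if $i-1$ and $i$
are in the same run, and let $\lambda_i=0$ otherwise. Assume for the moment that
any $\lambda_i$ can be read in constant time.

The compacted binary trie of $z_1,\dots,z_m$ is the Cartesian tree of their
$\lambda$ values, and we build it in $O(m)$ time. Descending by the bits of $z$ at
the branching depths leads to a leaf $z_j$ whose common prefix with $z$ has the
maximum possible length $\mu$. One evaluation of $\pi$ gives $z_j$ and hence
$\mu$. If $z_j=z$, the answer is $j$. Otherwise, the offsets that share $\mu$
bits with $z$ form the maximal range around $j$ whose inner $\lambda$ values are
at least $\mu$. All of them differ from $z$ in the next bit, so $z$ falls just
before this range if $z<z_j$, and just after it otherwise. The time is
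$O(\alpha)$.

Storing the $\lambda_i$ directly would take $\Theta(n\lg\ell)$ bits, which is too
much when $\alpha$ is close to $\ell$. However, a large $\lambda_i$ makes
$\pi^{-1}$ compressible, and the savings pay for it. Let
$u_i=\lfloor\lambda_i/8\rfloor$ and $U=\sum_iu_i$. We write the $u_i$ in unary in
a bitmap of length $n+U$, and the values $\lambda_i\bmod8$ in $3n$ bits. Let $I$
be the set of even indices or the set of odd indices, chosen so that
$\sum_{i\in I}u_i\ge U/2$. For $x=\pi(i)$, let $e_x=u_i$ if $i\in I$ and $e_x=0$
otherwise. Position $x$ gets a field of $\ell-8e_x$ bits, which we locate through
a second bitmap that lists the $e_x$ in unary.

If $e_x=0$, the field holds the offset of $\pi^{-1}(x)$. Otherwise it holds the
lowest $\ell-8e_x$ bits of the offset of $y=\pi(i-1)$, whose other bits are those
of $x$. Since $i-1\notin I$, we have $e_y=0$, and we obtain
$\pi^{-1}(x)=\pi^{-1}(y)+1$ in constant time. The fields take at most $n\ell-4U$
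bits, and the two bitmaps with their indexes take at most $4(n+U)+O(1)$ bits. So
$\pi^{-1}$ and the $\lambda_i$ together fit in $n\ell+O(n)$ bits.

\begin{theorem}\label{thm:ub}
For any integer $1\le\alpha\le\lceil\lg\sigma\rceil$, a string $S[1,n]$ over
$[1,\sigma]$ can be stored in $n\lg\sigma+O((n/\alpha)\lg\sigma)$ bits so that
$\access$, $\select$ and $\rank$ take times $O(\alpha)$, $O(1)$ and
$O(1+\lg\beta)$, respectively, or alternatively $O(1)$, $O(\alpha)$ and
$O(\alpha+\lg\beta)$.
\end{theorem}

\paragraph*{There are no other trade-offs}
Let $\alpha=\lceil(\lg\sigma)/\rho\rceil$, and consider any representation of
$n\lg\sigma+O(\rho n)$ bits. Its $\rank$ time is $\Omega(1+\lg\beta)$
\cite{BN15}. By Theorem~\ref{thm:lb} there is a constant $\epsilon>0$ such that,
whether $t'$ is its $\select$ time or its $\rank$ time,
\[
\max(\ta,t')\ge\epsilon\alpha\qquad\text{or}\qquad\min(\ta,t')\ge\epsilon\beta .
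\]
If $\ta\ge\epsilon\alpha$, the representation is at least as slow as the first
row of Table~\ref{tab:main}. If $\ta<\epsilon\min(\alpha,\beta)$, then both values
of $t'$ are at least $\epsilon\alpha$, as in the second row. In the remaining case
$\epsilon\beta\le\ta<\epsilon\alpha$, and both values of $t'$ are at least
$\epsilon\min(\alpha,\beta)=\epsilon\beta$, as in the third row. This proves our
main result.

\begin{theorem}\label{thm:main}
Let $2\le\sigma\le n$ and $1\le\rho\le\lg\sigma$. Within $n\lg\sigma+O(\rho n)$
bits, the times in each row of Table~\ref{tab:main} can be achieved up to a
constant factor. Conversely, for every representation of the strings in
$[1,\sigma]^n$ within this space, there is a row such that each of its three
query times is at least a constant times the corresponding entry.
\end{theorem}

\section{High-order Compressed Space}\label{sec:Hk}

Since $H_k(S)\le\lg\sigma$, the lower bounds above apply to compressed
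representations as well. For $k\ge1$ more is true: fast $\select$ cannot be
bought with slow $\access$. The reason is that a symbol may be determined by its
neighbors, so that $\select$ alone reads each fact in two ways.

\subsection{Larger Alphabets}

Suppose that every $S$ is stored in $nH_k(S)+\rho n$ bits, with $k\ge1$, and that
$\select$ or $\rank$ takes time $t'$. We may assume $\sigma\ge4$. Let
$\tau=\lfloor\sqrt\sigma\rfloor$, and consider the strings $S[x]=(b_{x-1},b_x)$
with $b_0,\dots,b_n\in[1,\tau]$. At most $\tau$ different symbols follow any
context, so $H_k(S)\le\lg\tau$.

\paragraph*{The family}
Let $g=\lceil\lg n\rceil\le w$ and $m=8g\tau^2$. The family $\F$ consists of those
strings in which
\begin{enumerate}
\item[(a)] any $m$ consecutive positions contain all the $\tau^2$ symbols, and
\item[(b)] for all $0\le\delta<n$ and $y,z\in[1,\tau]$, any $m$ or fewer
consecutive positions include at most $96g$ positions $i\le n-\delta$ with
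$b_{i-1}=y$ and $b_{i+\delta}=z$.
\end{enumerate}
Choose the $b_i$ uniformly and independently. Alternate positions hold
independent symbols, so (a) fails with probability at most
$n\tau^2(1-\tau^{-2})^{m/2}\le n^2e^{-4g}<1/4$. For (b), split the positions by
the parity of $\lfloor i/(\delta+1)\rfloor$. In each class the events involve
disjoint variables, and at most $8g$ of them are expected to occur. By the
Chernoff bound, $48g$ or more occur with probability at most $2^{-48g}$. So (b)
fails with probability at most $2n^32^{-48g}<1/4$. Hence
$|\F|\ge\tau^{n+1}/2\ge\tau^n$ and, after padding the memories to a common size,
$R\le\rho n$.

\paragraph*{Witnesses}
We define certificates and light cells as in Section~\ref{sec:avs}, ignoring
$\access$, so that $t=2t'$ and $d=5w^2t'$. Let $c$ be light and $(x,a)\in P_c$.
Then $x$ is blocked. Let $[i,i+\delta]$ be the maximal interval of blocked
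positions that contains $x$; note that $\delta<d$. We let $B_{x,c}$ be the union
of the sets of Lemma~\ref{lem:anchor} for the positions $i-1$, $i$, $x$,
$i+\delta$ and $i+\delta+1$ that lie in $[1,n]$. Its size is at most $T=30t'$.

Given $M_K$ for any $K\supseteq B_{x,c}$, we specify $(x,a)$ as follows. We name
the elements of $L(K)$ that correspond to $i$, $x$ and $i+\delta$. They give $a$,
the values $y=b_{i-1}$ and $z=b_{i+\delta}$, and the anchor $i'$ of $i$. We also
name $\delta$ and $x-i$. So far there are at most $d^5$ options, and only $i$ is
missing.

If $i=1$ or $i+\delta=n$, we just say so. Otherwise $i-1$ and $i+\delta+1$ are
unblocked, so $K$ implies their symbols, and therefore implies that $b_{i-1}=y$
and $b_{i+\delta}=z$. The interval $(i',i]$ has at most $d$ occurrences of
$S[i]$, so by (a) it is shorter than $(d+1)m$. By (b), $i$ is then among the
first $96g(d+1)$ positions after $i'$ for which $K$ implies those two equalities.

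Let $\Lambda(c,K,M_K)$ be the set of all the pairs that can be specified in this
way (or the empty set if $|L(K)|>d$). Its size is at most
$\Delta=d^5(96g(d+1)+2)=(wt')^{O(1)}$. Theorem~\ref{thm:general} gives
$\lg\tau=O(t'\rho+t'\lg(wt'))$. This proves the next theorem for $t'<w$, and for
$t'\ge w\ge\lg\sigma$ it is trivial.

\begin{theorem}\label{thm:Hk}
Let $k\ge1$ and $\rho\ge1$. Any representation that stores every
$S\in[1,\sigma]^n$ in $nH_k(S)+\rho n$ bits needs time
$\Omega\bigl(\frac{\lg\sigma}{\rho+\lg w}\bigr)$ to support $\select$, and the
same time to support $\rank$.
\end{theorem}

An index of $O(n\lg\sigma/\alpha+n\lg\lg\sigma)$ bits supports $\select$ in time
$O(\alpha)$ on top of constant-time $\access$ \cite{GOR10,BN15}. Thus the bound
for $\select$ is tight for $\rho\ge\lg w$, whenever the compressed storage scheme
of Ferragina and Venturini \cite{FV07} itself fits in $nH_k(S)+O(\rho n)$ bits.

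\subsection{Smaller Alphabets}

Theorem~\ref{thm:Hk} is void for $\sigma=w^{O(1)}$. In that range we use a
different argument, which combines cell sampling \cite{PTW10} with a selection in
the style of the sunflower lemma \cite{ER60}.

\begin{theorem}\label{thm:Hksmall}
For every integer $t\ge1$ and every $\epsilon>0$ there are $\delta>0$ and
$\sigma_0$ such that the following holds. If
$\max(\sigma_0,w^{1+\epsilon})\le\sigma\le n$ and $k\ge2$, then no representation
stores every $S\in[1,\sigma]^n$ in $nH_k(S)+\delta n\lg\sigma$ bits and supports
$\select$ in time $t$.
\end{theorem}

To prove it, we fix the constants
\[
\eta=\frac{\epsilon}{1+\epsilon},\qquad p=\frac\eta8,\qquad
m=2\lceil2p^{-t}\rceil,\qquad\kappa=m(mt)^t,\qquad\delta=\frac1\kappa ,
\]
and assume that such a representation exists. Hidden constants below depend only
on $t$ and $\epsilon$. Take a prime $q$ with
$\sigma/(2\kappa)\le q\le\sigma/\kappa$. For large $\sigma$ we have $q\ge\kappa$
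and $\lg q-\lg w\ge\eta\lg\sigma-O(1)>0$.

\paragraph*{The family}
A {\em block} is a sequence of symbols $(i,(y+iz)\bmod q)$, for
$i=1,\dots,\kappa$, where $0\le y,z<q$. Any two of its symbols determine it. We
consider the $q^{2N}$ strings formed by $N=\lfloor n/\kappa\rfloor$ arbitrary
blocks, completed to length $n$ with a prefix of a fixed block. A context of
length $k\ge2$ determines the next symbol unless this is the first or second of a
block, in which case it leaves at most $q$ options. Thus
$nH_k(S)\le2(N+1)\lg q$, and all these strings are stored in $s$ cells, where
\begin{equation}\label{eq:space}
sw\ \le\ 3(N+1)\lg\sigma .
\end{equation}
In particular $s=O(n)$. We show that the strings then have impossibly short
encodings.

\paragraph*{The encoding}
Call a $\select$ query {\em relevant} if its answer lies in one of the $N$
blocks. We form groups of $q$ consecutive blocks (the last may have fewer) and
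write in unary the frequency of each symbol in each group, in
$\kappa N+\kappa q\lceil N/q\rceil=O(n)$ bits. This tells the decoder which
queries are relevant and the group of each answer.

Call a cell heavy if more than $\kappa w$ relevant queries probe it; at most
$nt/(\kappa w)\le n/w$ cells are heavy. Sample each other cell independently with
probability $p$. We write two bitmaps that mark the heavy and the sampled cells,
and then the contents of those cells. This takes at most $psw+O(n)$ bits in
expectation.

The {\em trace} of a relevant query lists the non-heavy cells it probes, in order
of first probe, followed by a dummy cell that stands for the block of its answer.
Every cell, real or dummy, is in at most $\kappa w$ traces. A query {\em reaches}
a cell of its trace if all the earlier cells of the trace are sampled. By
simulation, the decoder finds which queries reach each cell.

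A block is {\em good} if two of its $\kappa$ queries reach a common cell $c$. We
then describe it by naming the first query among the at most $\kappa q$ of its
group, the place of $c$ in its trace, and the second query among those that reach
$c$. This reveals two symbols of the block with $\lg q+\lg w+O(1)$ bits. We write
the blocks from left to right, each with a flag, using $2\lg q+O(1)$ bits for
those that are not good.

\paragraph*{Many blocks are good}
Fix a block and let $\kappa_i=m(mt)^i$. Let $i\ge0$ be the least integer such
that some cell $c$ is among the first $i+1$ entries of at least $\kappa_i$ traces
of the block. The dummy cell shows that $i\le t$. Consider the prefixes that
precede $c$ in those traces; we claim that $m$ of them are pairwise disjoint. If
$i=0$, they are all empty. Otherwise, by the minimality of $i$, every cell is in
fewer than $\kappa_{i-1}$ prefixes. Picking a prefix and discarding it along with
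those it meets removes at most $t\kappa_{i-1}=\kappa_i/m$ prefixes, so we can
pick $m$ times.

These $m$ prefixes are entirely sampled independently, each with probability at
least $p^t$. Each half of them contains an entirely sampled one with probability
at least $1-e^{-2}$. So the block is good with probability at least
$1-2e^{-2}>1/2$.

It follows that every string has, for some sample, an encoding of at most
\[
psw+2N\lg q-\tfrac12N(\lg q-\lg w)+O(n)
\]
bits. As there are $q^{2N}$ strings, $psw\ge\frac12N\eta\lg\sigma-O(n)$, that is,
$sw\ge4N\lg\sigma-O(N)$. Since $N\ge\sigma/\kappa-1$, this contradicts
(\ref{eq:space}) for large $\sigma$, and proves Theorem~\ref{thm:Hksmall}.

Belazzougui and Navarro \cite{BN15} support all three operations in constant time
within $nH_k(S)+o(n\lg\sigma)$ bits, for $k=o(\lg_\sigma n)$, when
$\sigma\le\lg^{1+o(1)}n$. For $w=\Theta(\lg n)$ and $k\ge2$,
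Theorem~\ref{thm:Hksmall} shows that this range of alphabets cannot be extended.

\section{Conclusions}\label{sec:concl}

With at least a constant number of redundant bits per symbol, and up to constant
factors, the three rows of Table~\ref{tab:main} are all one can achieve: store a
permutation and invert it with shortcuts, do the same with its inverse, or use a
wavelet tree. Under high-order compression, the option with constant-time
$\select$ disappears. The following questions are not settled by our results.

\begin{enumerate}
\item Theorem~\ref{thm:lb} also holds for $\rho=o(1)$, but we have no matching
upper bounds there.
\item For $w^{1+\epsilon}\le\sigma\le w^{O(1)}$ and fixed $\epsilon$, our proof of
Theorem~\ref{thm:Hksmall} gives only $\delta=2^{-O(t^2)}$, whereas the upper bound
has $\delta=O(1/t)$. It also leaves out the case $k=1$.
\item When $w$ is much larger than $\lg n$, constant-time queries in high-order
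compressed space remain open on the RAM for
$\lg^{1+\Omega(1)}n\le\sigma\le w^{1+o(1)}$. Neither have we addressed whether
$nH_k(S)+o(n)$ bits are achievable on small alphabets, which is also asked in
\cite{BN15}.
\end{enumerate}

\appendix

\section{Two Entropy Inequalities}\label{app}

\paragraph*{Proof of Lemma~\ref{lem:area}}
For $\theta\in[0,1]$, let $f_c(\theta)$ be the average of $w-\HH(M_c\mid M_K)$
over a random set $K$ that contains each cell other than $c$ independently with
probability $\theta$. This function is nonnegative and nondecreasing, and
$\gamma_c=f_c(1-p)$. Give each cell an independent uniform label in $[0,1]$, and
expand $\HH(M)$ by the chain rule in increasing order of labels. Given that $c$
has label $\theta$, the cells before it are distributed as $K$. Averaging over the
labels,
\[
R\ =\ sw-\HH(M)\ =\ \sum_c\int_0^1f_c(\theta)\,d\theta\ \ge\ p\sum_cf_c(1-p).
\qquad\Box
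\]

\paragraph*{Proof of Lemma~\ref{lem:sample}}
Let $\ell_i=-\lg\Pr[X_i\mid Z,X_1,\dots,X_{i-1}]$, evaluated at the actual
outcome. It is a nonnegative function of $(X,Z)$, and
$\EE\sum_i\ell_i=\HH(X\mid Z)$. Given $(Z,J,X_J)$, consider the process that
fills the entries outside $J$ from left to right. It draws entry $i$ from the
distribution of $X_i$ conditioned only on $Z$ and on all the earlier entries (or
arbitrarily, if that condition has probability zero). The process outputs the
true $X$ with probability $2^{-\sum_{i\notin J}\ell_i}$. Entropy is at most
cross-entropy, so
\[
\HH(X\mid Z,J,X_J)\ \le\ \EE\sum_{i\notin J}\ell_i
\ =\ \EE\sum_i\ell_i\Pr[i\notin J\mid X,Z]\ \le\ \epsilon\,\HH(X\mid Z).
\qquad\Box
\]

\end{document}
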